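\documentclass[11pt,twoside,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\allowdisplaybreaks

\def\rr{\mathbb R}
\def\rn{{\mathbb R^n}}
\def\zz{\mathbb Z}
\def\va{\vec a}
\def\vp{\vec p}
\def\vv{\vec v}
\def\vh{H_{\vec a}^{\vec p}(\mathbb R^n)}
\def\hr{H_{\vec a}^{r}(\mathbb R^n)}
\def\cm{\mathcal M}
\def\cn{\mathcal N}
\def\ls{\lesssim}
\def\gs{\gtrsim}
\def\wh{\widehat}
\def\wz{\widetilde}
\def\one{\mathbf 1}
\def\supp{\operatorname{supp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large Fourier Multipliers of Anisotropic Hardy Spaces and Their Sharp
Transference to Mixed-Norm Hardy Spaces
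\footnotetext{\hspace{-0.35cm} 2020 {\it Mathematics Subject Classification}.
Primary 42B15; Secondary 42B30, 42B35, 42B25.
\endgraf {\it Key words and phrases.} (mixed-norm) Hardy space, anisotropic
dilation, Fourier multiplier, transference, atom, Littlewood-Paley function.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-1.2cm}

\begin{center}
\begin{minipage}{13cm}
{\small {\bf Abstract}\quad
Let $\va\in[1,\infty)^n$, $\vp\in(0,\infty)^n$ and $\vh$ be the anisotropic
mixed-norm Hardy space, written $\hr$ when all the exponents equal $r$.
For $r\in(0,1]$, we characterize the Fourier multipliers of $\hr$ by a weighted
$\ell^2$ condition on the local Fourier coefficients of the symbol. This appears
to be new even for the classical space $H^1(\rr)$. We then determine how much of
the mixed-norm multiplier theory follows from the unmixed one. Let $V(\vp)$ be the
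total variation of the sequence $1/2,1/p_1,\ldots,1/p_n$. For any $r\in(0,\infty)$,
every multiplier of $\hr$ is a multiplier of $\vh$ if $V(\vp)<|1/r-1/2|$, and this
is false if $V(\vp)>|1/r-1/2|$. The borderline case holds when $r>1$.
In particular, the convolution operators bounded on $L^r(\rn)$ for all
$r\in(1,\infty)$ are all bounded on $L^{\vp}(\rn)$ if and only if $V(\vp)<1/2$.}
\end{minipage}
\end{center}

\section{Introduction\label{s1}}

Hardy spaces are the natural continuation of the Lebesgue scale to exponents
$r\le1$. Their real-variable theory is due to Fefferman and Stein \cite{fs72} and,
for anisotropic dilations, to Calder\'on and Torchinsky \cite{ct77} and Bownik
\cite{b03}. Mixed-norm Lebesgue spaces, in which each variable has its own
exponent, go back to H\"ormander \cite{h60} and Benedek and Panzone \cite{bp61}.
Cleanthous et al.\ \cite{cgn17} combined the two in the spaces $\vh$. Huang et al.\
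\cite{hlyy} proved the atomic and Littlewood-Paley characterizations of these
spaces and used them to bound Calder\'on-Zygmund operators. Multiplier theorems
of H\"ormander type in this setting are in \cite{cgn18}.

In this theory, each class of operators is treated by carrying its unmixed proof
over to mixed norms. One would like to know when this is necessary. If a
convolution operator is bounded on $\hr$, for which $\vp$ must it be bounded on
$\vh$? For $r>1$, Herz and Rivi\`ere \cite{hr72} showed that a translation
invariant operator on $L^r$ stays bounded when the exponent of an inner group of
variables is moved towards $2$. We know of no result which identifies the limit
of such a transference. For $r\le1$ there is a further obstacle: the Hardy space
has no dual Lebesgue space to interpolate with.

A second question lies behind the first: which functions are multipliers of $\hr$?
The multipliers of $L^1$ and of $L^2$ have simple descriptions. For $H^r$ with
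$r\le1$ there is a long line of sufficient conditions, each sharp within its own
scale of smoothness. See Calder\'on and Torchinsky \cite{ct77}, Baernstein and
Sawyer \cite{bs85} and Park \cite{p17}, and also \cite{s88,gs17} for $r>1$. As far
as we know, no necessary and sufficient condition on a general symbol has been
given, even for $H^1(\rr)$.

Let $r\in(0,\infty)$, $\vp=(p_1,\ldots,p_n)\in(0,\infty)^n$ and
\begin{equation}\label{1e1}
V(\vp):=\Big|\frac1{p_1}-\frac12\Big|+\Big|\frac1{p_2}-\frac1{p_1}\Big|
+\cdots+\Big|\frac1{p_n}-\frac1{p_{n-1}}\Big|,
\end{equation}
where $p_1$ is the innermost exponent. In this article we answer the second
question for all $r\in(0,1]$, and we find the exact threshold in the first.
A bounded function is a multiplier of $\hr$ if and only if, at each scale, all its
windows away from the origin lie in a bounded subset of one weighted Sobolev space,
whose weight has a prescribed summability and is otherwise arbitrary
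(Theorem \ref{3t1}). Every multiplier of $\hr$ is a multiplier of $\vh$ when
$V(\vp)<|1/r-1/2|$ (Theorem \ref{4t1}). One smooth multiplier of $\hr$ is unbounded
on every $\vh$ with $V(\vp)>|1/r-1/2|$ (Theorem \ref{5t1}). Thus what matters is
the total variation of the reciprocal exponents, and not their range. In the
borderline case $V(\vp)=|1/r-1/2|$ we prove the transference when $r>1$, and when
$r\le1$ and $2\ge p_1\ge\cdots\ge p_n$. The other borderline cases with $r\le1$ are
not decided here.

The sections have the following contents.

In Section \ref{s2}, we define the spaces and replace multipliers by convolutions
on sequence spaces, using the $\varphi$-transform of Frazier and Jawerth \cite{fj90}.

Section \ref{s3} contains the characterization of the multipliers of $\hr$. The
weights come from the factorization argument of Maurey \cite{m74}. The use of a
whole family of weighted $L^2$ spaces is in the spirit of Beurling \cite{be64}.

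In Section \ref{s4}, we prove the transference theorem. The case $r>1$ is the
argument of \cite{hr72} followed by interpolation, and we claim no novelty for it.
For $r\le1$ we use the weights of Section \ref{s3} to cut the kernel into
matrix-valued pieces, and then change the exponents one group of variables at a time.

Section \ref{s5} gives the counterexample. It translates the Littlewood-Paley
pieces of a function along the branches of a tree of height $n$. A tree of height
one gives a relative of the translation operators of Figiel \cite{f88}. The point of
the construction is that the $n$ generations multiply their effects on $\vh$, while
on $\hr$ they cost no more than a single generation. An accumulation over
alternating exponents also occurs, for UMD constants, in the work of Qiu \cite{q12}.

In Section \ref{s6}, we draw consequences for operators bounded on all Lebesgue
spaces and for the comparison of two mixed norms.

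We close with notation. We write $\imath:=\sqrt{-1}$ and
$\wh f(\xi):=\int f(x)e^{-2\pi\imath x\cdot\xi}\,dx$, and the \emph{spectrum} of
$f$ is $\supp\wh f$. For a sequence $h$ on $\zz^n$ we put
$\wh h(\theta):=\sum_yh(y)e^{-2\pi\imath y\cdot\theta}$, $\theta\in[-1/2,1/2]^n$.
The indicator of a set $E$ is $\one_E$, and $|x|_\infty:=\max_\kappa|x_\kappa|$.
For a matrix, $|\cdot|$ is the Hilbert-Schmidt norm. Implicit constants in $\ls$ and
$\sim$ depend only on $n$, $\va$, the exponents and fixed auxiliary functions. In
particular they never depend on the size of a matrix.

\section{Preliminaries\label{s2}}

This section fixes the definitions and reduces all our questions to sequence spaces.
Throughout, $\va=(a_1,\ldots,a_n)\in[1,\infty)^n$ and
$t^{\va}x:=(t^{a_1}x_1,\ldots,t^{a_n}x_n)$.

\begin{definition}\label{2d1}
Let $\vp\in(0,\infty)^n$. The quasi-norm of $L^{\vp}(\rn)$ is obtained by taking the
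$L^{p_1}$ quasi-norm in $x_1$, then the $L^{p_2}$ quasi-norm in $x_2$, and so on. Fix
a Schwartz function $\Phi$ with integral $1$, and put
$\Phi_t:=t^{-(a_1+\cdots+a_n)}\Phi(t^{-\va}\cdot)$. The space $\vh$ consists of the
tempered distributions $f$ with
$$\|f\|_{H^{\vp}}:=\Big\|\sup_{t>0}|f*\Phi_t|\Big\|_{L^{\vp}(\rn)}<\infty.$$
For $m\in L^\infty(\rn)$ and $f\in L^2(\rn)$, let $T_mf:=(m\wh f)^\vee$. We write
$m\in\cm^{\vp}$ if $\|T_mf\|_{H^{\vp}}\le C\|f\|_{H^{\vp}}$ for all
$f\in\vh\cap L^2(\rn)$, and $\|m\|_{\cm^{\vp}}$ for the least such $C$. When
$\vp=(r,\ldots,r)$, we write $r$ in place of $\vp$.
\end{definition}

This agrees with the definition by the grand maximal function
\cite[Theorem 3.4]{cgn17}, and $\vh=L^{\vp}(\rn)$ when $\vp\in(1,\infty)^n$
\cite[Theorem 6.1]{cgn17}. The subspace $\vh\cap L^2(\rn)$ is dense in $\vh$ by
\cite{hlyy}.

For a family $F=(F_j)_{j\in\zz}$ of vector-valued functions, put
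$$\|F\|_{\vp}:=\Big\|\Big(\sum_j|F_j|^2\Big)^{1/2}\Big\|_{L^{\vp}(\rn)}.$$
The power $\|\cdot\|_{\vp}^t$ is subadditive for $0<t\le\min\{1,p_1,\ldots,p_n\}$. Let
$M_{\rm S}$ be the maximal operator over rectangles with sides parallel to the axes.
We use the following inequality of Bagby \cite{ba75} (see also \cite{js08}): if
$\vp\in(1,\infty)^n$ and $q\in(1,\infty)$, then
\begin{equation}\label{2e1}
\Big\|\Big(\sum_j(M_{\rm S}f_j)^q\Big)^{1/q}\Big\|_{L^{\vp}(\rn)}\ls
\Big\|\Big(\sum_j|f_j|^q\Big)^{1/q}\Big\|_{L^{\vp}(\rn)}.
\end{equation}

Let $D_j:={\rm diag}(2^{\lfloor ja_1\rfloor},\ldots,2^{\lfloor ja_n\rfloor})$. The
\emph{rectangles of level $j$} are $Q_{j,y}:=D_j^{-1}(y+[0,1)^n)$, $y\in\zz^n$. For
$i\le j$, the diagonal entries of $D_jD_i^{-1}$ are powers of two not less than
$2^{j-i}$, so these rectangles are nested. A \emph{sequence} is a family
$c=(c_j)_{j\in\zz}$ of maps $c_j:\zz^n\to\mathbb C^d$. We identify $c_j$ with the
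function equal to $c_j(y)$ on $Q_{j,y}$, which gives a meaning to $\|c\|_{\vp}$.
The \emph{samples} of a function are $S_jf(y):=f(D_j^{-1}y)$. If $f\in L^2(\rn)$ has
spectrum in $D_j[-1/2,1/2]^n$, then
\begin{equation}\label{2e2}
\wh{S_jf}(\theta)=(\det D_j)\,\wh f(D_j\theta).
\end{equation}

Fix a real smooth function $\varphi$ supported in $\{c_0\le|\xi|_\infty\le1/10\}$,
for some $c_0\in(0,1/100)$, such that the functions
$\varphi_j:=\varphi(2^{-j\va}\cdot)$ satisfy $\sum_j\varphi_j^2=1$ off the origin. Fix
$\wz\varphi\in C_c^\infty((-1/8,1/8)^n\setminus\{0\})$ equal to $1$ on
$\{c_0\le|\xi|_\infty\le1/10\}$, and put $\wz\varphi_j:=\wz\varphi(2^{-j\va}\cdot)$.
Choose $L_1$ so that $\wz\varphi_j$ and $\wz\varphi_{j'}$ have disjoint supports when
$|j-j'|\ge L_1$.

\begin{lemma}\label{2l1}
Let $\vp\in(0,\infty)^n$ and let $K\subset[-1/4,1/4]^n\setminus\{0\}$ be compact.
Suppose that the functions $\psi_j(D_j\cdot)$ are supported in $K$ and that their
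derivatives of each order are bounded uniformly in $j$.
\begin{enumerate}
\item[\rm(i)] For $f\in L^2(\rn)$, we have
$\|(T_{\psi_j}f)_j\|_{\vp}\ls\|f\|_{H^{\vp}}\sim\|(T_{\varphi_j}f)_j\|_{\vp}$.
\item[\rm(ii)] If $f_j\in L^2(\rn)$ has spectrum in $D_jK$, then
$\|(f_j)_j\|_{\vp}\sim\|(S_jf_j)_j\|_{\vp}$. If only finitely many $f_j$ are nonzero,
then also $\|\sum_jf_j\|_{H^{\vp}}\ls\|(f_j)_j\|_{\vp}$.
\item[\rm(iii)] If $c$ is a finitely supported scalar sequence and
$\wh{f_j}(\xi)=(\det D_j)^{-1}\psi_j(\xi)\wh{c_j}(D_j^{-1}\xi)$, then
$\|(f_j)_j\|_{\vp}\ls\|c\|_{\vp}$.
\end{enumerate}
\end{lemma}

These facts are known. The equivalence in (i) is the Littlewood-Paley
characterization of $\vh$; see \cite[Theorem 4.2]{hlyy} and \cite{hlyy20}. The rest are
the $\varphi$-transform estimates of \cite{fj90}, in the mixed-norm form of
\cite{cgn19}. They follow from \eqref{2e1} and the two pointwise bounds
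$$\sup_z\frac{|f_j(z)|}{(1+|D_j(x-z)|)^L}\ls\big[M_{\rm S}(|f_j|^s)(x)\big]^{1/s},\qquad
\sum_y\frac{|c_j(y)|}{(1+|D_jx-y|)^L}\ls\big[M_{\rm S}(|c_j|^s)(x)\big]^{1/s},$$
where $s\in(0,1]$ and $L>n/s$. After the substitution $x\mapsto D_jx$, these are the
classical bounds at unit scale. The families $(\varphi_j)$ and $(\wz\varphi_j)$ satisfy
the assumption on $(\psi_j)$.

\begin{definition}\label{2d2}
A \emph{system} is a family $k=(k_j)_{j\in\zz}$ of square summable sequences on
$\zz^n$ whose values are matrices of one fixed size. It acts on sequences by
$k*c:=(k_j*c_j)_j$. We denote by $\|k\|_{\vp}$ the least constant $C$ such that
$\|k*c\|_{\vp}\le C\|c\|_{\vp}$ for all finitely supported $c$. For $m\in L^\infty(\rn)$,
the scalar system $k^m$ is defined by $\wh{k^m_j}(\theta):=(m\varphi_j)(D_j\theta)$.
\end{definition}

By truncation and the Fatou lemma, the inequality in this definition extends to all
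$c$ with each $c_j\in\ell^2(\zz^n)$.

\begin{lemma}\label{2l2}
For all $\vp\in(0,\infty)^n$ and $m\in L^\infty(\rn)$, we have
$\|m\|_{\cm^{\vp}}\sim\|k^m\|_{\vp}$.
\end{lemma}

\begin{proof}
Given $f\in L^2(\rn)$, let $c_j:=S_jT_{\wz\varphi_j}f$. By \eqref{2e2},
$S_jT_{\varphi_j}T_mf=k_j^m*c_j$. Hence Lemma \ref{2l1} gives
$\|T_mf\|_{H^{\vp}}\sim\|k^m*c\|_{\vp}\ls\|k^m\|_{\vp}\|f\|_{H^{\vp}}$.

Conversely, let $c$ be finitely supported. We may assume that its nonzero levels lie in
one residue class modulo $L_1$. Define $f_j$ as in Lemma \ref{2l1}(iii) with
$\psi_j=\wz\varphi_j$, and let $f:=\sum_jf_j$. For $j$ in that class,
$S_jT_{\varphi_j}T_mf=k_j^m*c_j$. Therefore
$\|k^m*c\|_{\vp}\ls\|T_mf\|_{H^{\vp}}\ls\|m\|_{\cm^{\vp}}\|c\|_{\vp}$.
\end{proof}

We also need interpolation and duality. The first part of the next lemma is the usual
argument with Calder\'on products; compare \cite{fj90,km98}.

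\begin{lemma}\label{2l3}
Let $k$ be a system.
\begin{enumerate}
\item[\rm(i)] If $\theta\in(0,1)$ and $1/p_\kappa=(1-\theta)/p^0_\kappa+\theta/p^1_\kappa$
for all $\kappa$, then $\|k\|_{\vp}\ls\|k\|_{\vp^{\,0}}^{1-\theta}\|k\|_{\vp^{\,1}}^{\theta}$.
\item[\rm(ii)] If $\vp\in(1,\infty)^n$ and $\vp\,'$ is the vector of conjugate exponents,
then $\|k\|_{\vp}\ls\|k^t\|_{\vp\,'}$, where $k^t_j(y)$ is the transpose of $k_j(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $c$ be finitely supported with $\|c\|_{\vp}=1$. Put $N_0:=(\sum_j|c_j|^2)^{1/2}$
and $N_\kappa:=\|N_{\kappa-1}\|_{L^{p_\kappa}(dx_\kappa)}$, so that $N_n=1$. For
$e\in\{0,1\}$, and with $0/0:=0$, let
$$G^e_j:=\frac{|c_j|}{N_0}\prod_{\kappa=1}^n
\Big(\frac{N_{\kappa-1}}{N_\kappa}\Big)^{p_\kappa/p^e_\kappa}.$$
Then $|c_j|=(G_j^0)^{1-\theta}(G_j^1)^\theta$ and $\|G^e\|_{\vp^{\,e}}\le1$. Take
$s\in(0,1)$ smaller than all the exponents, and let $c^e_j(y)^s$ be the mean of
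$(G_j^e)^s$ over $Q_{j,y}$. The H\"older inequality gives
$|c|\le(c^0)^{1-\theta}(c^1)^\theta$ entrywise, and \eqref{2e1} gives
$\|c^e\|_{\vp^{\,e}}\ls1$.

On the support of $c$ put $F(z):=c\,(c^0)^{\theta-z}(c^1)^{z-\theta}$, and let $F(z)$
vanish elsewhere. Then $|F(e+\imath t)|\le c^e$. Each entry of $k*F(z)$ is bounded and
analytic in the strip $0\le{\rm Re}\,z\le1$, so the logarithm of its modulus is
subharmonic. By the Jensen inequality there are probability measures $P_0,P_1$ on $\rr$
such that, entrywise,
$$|k*c|\le(d^0)^{1-\theta}(d^1)^\theta,\qquad
d^e:=\Big(\int|k*F(e+\imath t)|^s\,dP_e(t)\Big)^{1/s}.$$
The Minkowski inequality in $L^{\vp^{\,e}/s}(\ell^{2/s})$ gives
$\|d^e\|_{\vp^{\,e}}\ls\|k\|_{\vp^{\,e}}$, and the H\"older inequality finishes the proof.

(ii) Pair $k*c$ with a bounded, compactly supported family $G$ that has finitely many
nonzero terms and $\|G\|_{\vp\,'}\le1$. We may replace $G_j$ by its means over the
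rectangles of level $j$. By \eqref{2e1}, this increases $\|G\|_{\vp\,'}$ by at most a
constant factor. The transposed operator has kernel $k_j(-y)^t$. The reflection
$y\mapsto-y-(1,\ldots,1)$ corresponds to $x\mapsto-x$. It preserves all our norms and
turns this kernel into $k_j(y)^t$.
\end{proof}

\section{Characterizations of the Fourier multipliers of $\hr$\label{s3}}

In this section, $r\in(0,1]$ and
$$u:=\frac1r-\frac12\ge\frac12.$$
Fix any $g\in C_c^\infty((-1/2,1/2)^n)$ with $\int|g|^2=1$. For $i\in\zz$ and
$l\in\zz^n$, the \emph{local Fourier coefficients} of $m\in L^\infty(\rn)$ are
$$m_{i,l}(\xi):=\int_{\rn}m(\xi+D_i\eta)\,g(\eta)\,e^{2\pi\imath l\cdot\eta}\,d\eta,
\qquad\xi\in\Xi_i:=\{\xi:\ |D_i^{-1}\xi|_\infty\ge1\}.$$
A \emph{weight} is a map $w:\zz^n\to(0,1]$ with $\sum_lw_l\le1$.

\begin{theorem}\label{3t1}
Let $r\in(0,1]$ and $m\in L^\infty(\rn)$. The following statements are equivalent.
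\begin{enumerate}
\item[\rm(i)] $m$ is a Fourier multiplier of $\hr$.
\item[\rm(ii)] There is a constant $C_1$ such that, for all $i\in\zz$ and all finitely
supported probability measures $\mu$ on $\Xi_i$,
$$\sum_{l\in\zz^n}\Big(\int|m_{i,l}(\xi)|^2\,d\mu(\xi)\Big)^{r/2}\le C_1^r.$$
\item[\rm(iii)] There is a constant $C_2$ such that, for each $i\in\zz$, some weight
$w=w^{(i)}$ satisfies
$$\sup_{\xi\in\Xi_i}\ \sum_{l\in\zz^n}w_l^{1-2/r}\,|m_{i,l}(\xi)|^2\le C_2^2.$$
\end{enumerate}
Moreover, $\|m\|_{\cm^r}\sim\inf C_1\sim\inf C_2$.
\end{theorem}

\begin{remark}
In the isotropic case, the fixed choice $w_l\sim(1+|l|)^{-n-\varepsilon}$ turns (iii)
into a Sobolev condition of H\"ormander type, of order $s>n(1/r-1/2)$, as in
\cite{ct77}. A necessary condition has to allow weights that depend on the scale and
have no particular shape. The multipliers of Section \ref{s5} use this freedom.
\end{remark}

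We first transfer condition (iii) to systems. For $i\le j$, let $L_\kappa$ be the diagonal
entries of $D_jD_i^{-1}$, and define the \emph{tent functions}
$$\chi_l(y)=\chi^{i,j}_l(y):=\prod_{\kappa=1}^n\big(1-|y_\kappa/L_\kappa-l_\kappa|\big)_+,
\qquad y,\,l\in\zz^n.$$
They satisfy $\sum_l\chi_l=1$.

\begin{definition}\label{3d1}
For a system $k$, let $A(k):=\sup_j\|\wh{k_j}\|_{L^\infty}$. Let $B(k)$ be the infimum of
the numbers $B$ with the following property: for each $i\in\zz$ there is a weight $w$
such that
\begin{equation}\label{3e1}
\sum_{l\in\zz^n}w_l^{-2u}\,\big|\wh{k_j\chi^{i,j}_l}(\theta)\big|^2\le B^2
\qquad\text{for all }j\ge i\text{ and all }\theta.
\end{equation}
\end{definition}

Since $2u\ge1$, we have $\sum_lw_l^{2u}\le1$. For $i=j$, the function $\chi_l$ is the
indicator of $\{l\}$. Hence \eqref{3e1} and the Cauchy-Schwarz inequality give
$\sum_y|k_j(y)|\le B$. In particular,
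\begin{equation}\label{3e2}
A(k)\le B(k).
\end{equation}

Now fix $\kappa\in\{0,\ldots,n-1\}$, and write $x=(x',x'')\in\rr^\kappa\times\rr^{n-\kappa}$.
We call $x''$ the \emph{outer} variable. For $l\in\zz^{n-\kappa}$, put
$\chi''_l:=\sum_{l'}\chi_{(l',l)}$ and $w''_l:=\sum_{l'}w_{(l',l)}$. Thus $\chi_l''$ is the
tent function in the outer variable alone. Because
$\sum_{l'}w_{(l',l)}^{2u}\le(w''_l)^{2u}$, the Cauchy-Schwarz inequality and \eqref{3e1} give
\begin{equation}\label{3e3}
\sum_{l\in\zz^{n-\kappa}}(w''_l)^{-2u}\,\big|\wh{k_j\chi''_l}(\theta)\big|^2\le B^2.
\end{equation}
When $i$ is understood, $k^l$ denotes the system equal to $k_j\chi''_l$ for $j\ge i$ and to
$0$ for $j<i$.

An \emph{outer rectangle} $Q\subset\rr^{n-\kappa}$ is the projection of some $Q_{i,z}$,
and $\ell(Q):=i$ is its level. We write $Q+l$ for its translate by $l$ steps of its own
grid, and $Q^*$ for the union of the $Q+e$ with $e\in\{-1,0,1\}^{n-\kappa}$. The symbols
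$c^{\ge i}$, $c^{\le i}$ and $c^{<i}$ denote the restrictions of $c$ to those levels. The
support of the tents shows that, for $\ell(Q)=i$,
\begin{equation}\label{3e4}
k^l*(c^{\ge i}\one_Q)\ \text{ is supported over }(Q+l)^*,\qquad
k^l*c=k^l*(c^{\ge i}\one_{(Q-l)^*})\ \text{ over }Q.
\end{equation}
Given inner exponents $p_1,\ldots,p_\kappa$, put
$$\cn c(x''):=\Big\|\Big(\sum_j|c_j(\cdot,x'')|^2\Big)^{1/2}\Big\|_{L^{(p_1,\ldots,p_\kappa)}(\rr^\kappa)}.$$
We abbreviate the exponent $(p_1,\ldots,p_\kappa,q,\ldots,q)$ to $[q]$, so that
$\|c\|_{[q]}=\|\cn c\|_{L^q}$. A \emph{$q$-atom over $Q$} is a finitely supported sequence
$a$ with $a=a^{\ge\ell(Q)}$ and $\cn a\le|Q|^{-1/q}\one_Q$.

\begin{lemma}\label{3l1}
\begin{enumerate}
\item[\rm(i)] Let $c$ be finitely supported and $\lambda>0$. Then $\{\cn c>\lambda\}$ is
the union of a disjoint family $\mathcal F_\lambda(c)$ of outer rectangles such that
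$\cn(c^{<\ell(Q)})\le\lambda$ on each $Q\in\mathcal F_\lambda(c)$. The sequence
$$c^{(\lambda)}:=c-\sum_{Q\in\mathcal F_\lambda(c)}c^{\ge\ell(Q)}\one_Q$$
satisfies $\cn c^{(\lambda)}\le\lambda$ everywhere.
\item[\rm(ii)] If $q\le\min\{1,p_1,\ldots,p_\kappa\}$, then
$\|k\|_{[q]}\ls\sup\|k*a\|_{[q]}$, the supremum being over all $q$-atoms $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\cn(c^{\le i})$ is constant on outer rectangles of level $i$. It is
nondecreasing in $i$ and vanishes for very negative $i$. Let $\mathcal F_\lambda(c)$
consist of the outer rectangles $Q$ on which
$\cn(c^{<\ell(Q)})\le\lambda<\cn(c^{\le\ell(Q)})$. This gives (i).

We have $c^{(\lambda)}=0$ for small $\lambda$ and $c^{(\lambda)}=c$ for large $\lambda$. Hence
$$c=\sum_{\tau\in\zz}\big[c^{(2^{\tau+1})}-c^{(2^\tau)}\big]
=\sum_{\tau\in\zz}\ \sum_{Q\in\mathcal F_{2^\tau}(c)}\big(c^{(2^{\tau+1})}\big)^{\ge\ell(Q)}\one_Q.$$
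Each term is $2^{\tau+1}|Q|^{1/q}$ times a $q$-atom, and
$\sum_{\tau,Q}2^{\tau q}|Q|\ls\|c\|_{[q]}^q$. Since $\|\cdot\|_{[q]}^q$ is subadditive,
(ii) follows.
\end{proof}

\begin{lemma}\label{3l2}
Let $0\le\kappa<n$ and $\vp=(2,\ldots,2,r,\ldots,r)$, with $\kappa$ entries equal to $2$.
Then $\|k\|_{\vp}\ls B(k)$ for every system $k$.
\end{lemma}

\begin{proof}
Let $B>B(k)$, let $a$ be an $r$-atom over $Q$, and take the weight for $i=\ell(Q)$.
We use \eqref{3e4} and then the H\"older inequality twice. Since $ur=1-r/2$, we obtain
$$\|k*a\|_{[r]}^r\le\sum_l\|k^l*a\|_{[r]}^r\ls|Q|^{1-r/2}\sum_l\|k^l*a\|_{[2]}^r
\le|Q|^{1-r/2}\Big(\sum_l(w_l'')^{-2u}\|k^l*a\|_{[2]}^2\Big)^{r/2}.$$
By the Plancherel theorem and \eqref{3e3}, the last sum is at most
$B^2\|a\|_{[2]}^2\le B^2|Q|^{1-2/r}$. Now apply Lemma \ref{3l1}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{3t1}]
There are three steps.

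\emph{Step 1. {\rm(i)} implies {\rm(ii)}.} Let $\mu=\sum_s\mu_s\delta_{\xi_s}$ and
$f_s(x):=e^{2\pi\imath\xi_s\cdot x}g^\vee(D_ix)$. Put
$f:=\sum_s\varepsilon_s\sqrt{\mu_s}\,f_s$, with independent random signs $\varepsilon_s$.
For any bounded function $b$,
\begin{equation}\label{3e5}
T_bf_s(x)=e^{2\pi\imath\xi_s\cdot x}\,[b(\xi_s+D_i\cdot)g]^\vee(D_ix).
\end{equation}
The function $\rho(\zeta):=\max_\kappa|\zeta_\kappa|^{1/a_\kappa}$ satisfies the triangle
inequality, and $\rho\sim2^j$ on $\supp\varphi_j$. On the window
$\xi_s+D_i[-1/2,1/2]^n$ we have $|D_i^{-1}\zeta|_\infty\ge1/2$. There $\rho\gs2^i$, and
$\rho$ varies by $O(2^i)$. So the window meets $\supp\varphi_j$ for boundedly many $j$, and
all of these satisfy $j>i$. For such $j$, the derivatives of
$\varphi_j(\xi_s+D_i\cdot)$ are uniformly bounded. By \eqref{3e5}, for every $L$,
$$\mathbb E\sum_j|T_{\varphi_j}f(x)|^2=\sum_s\mu_s\sum_j|T_{\varphi_j}f_s(x)|^2
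\ls(1+|D_ix|)^{-L}.$$
Hence $\mathbb E\|f\|_{H^r}^r\ls(\det D_i)^{-1}$ by Lemma \ref{2l1}(i).

Let $K_s:=[m(\xi_s+D_i\cdot)g]^\vee$, so that $K_s(l)=m_{i,l}(\xi_s)$. An $L^2$ function
is dominated almost everywhere by its radial maximal function, so
$\|T_mf\|_{L^r}\le\|T_mf\|_{H^r}$. The Khintchine inequality and \eqref{3e5} now give
$$\int_{\rn}\Big(\sum_s\mu_s|K_s(x)|^2\Big)^{r/2}dx\ls\|m\|_{\cm^r}^r.$$
The function $K:=\sum_s\varepsilon_s\sqrt{\mu_s}K_s$ has spectrum in the unit cube, so it
satisfies the Plancherel-P\'olya inequality $\sum_l|K(l)|^r\ls\int|K|^r$. Averaging this
over the signs proves (ii), with $C_1\ls\|m\|_{\cm^r}$.

\emph{Step 2. {\rm(ii)} implies {\rm(iii)}.} Fix $i$, and put $t:=r/2$ and
$F(\xi,l):=|m_{i,l}(\xi)|^2$. Take finite sets $X\subset\Xi_i$ and $\Lambda\subset\zz^n$,
and discard those $l$ for which $F(\cdot,l)$ vanishes on $X$. Choose a probability measure
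$\mu$ on $X$ that maximizes $\Sigma:=\sum_{l\in\Lambda}h_l^t$, where
$h_l:=\int F(\xi,l)\,d\mu(\xi)$. Every $h_l$ is positive, since $h^t$ has infinite slope
at $0$. Differentiating in the direction of $\delta_\xi-\mu$ gives
$$\sum_{l\in\Lambda}h_l^{t-1}F(\xi,l)\le\Sigma\qquad(\xi\in X).$$
So the numbers $w_l:=h_l^t/\Sigma$ have sum $1$ and satisfy
$\sum_{l\in\Lambda}w_l^{1-1/t}F(\xi,l)\le\Sigma^{1/t}\le C_1^2$ on $X$.

Extend $w$ by zero and average it with a fixed weight. This changes the last bound only by
a constant factor, and the discarded indices can be put back. Let $\Lambda$ increase to
$\zz^n$ and $X$ to a dense subset of $\Xi_i$, and pass to a subsequence along which the
weights converge pointwise. The limit is a weight. Since $F(\cdot,l)$ is continuous, the
Fatou lemma gives (iii), with $C_2\ls C_1$.

\emph{Step 3. {\rm(iii)} implies {\rm(i)}.} By Lemma \ref{2l2}, and Lemma \ref{3l2} with
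$\kappa=0$, it suffices to prove
\begin{equation}\label{3e6}
B(k^m)\ls C_2.
\end{equation}
Fix $i$, and put $i':=i-L_0$, where $2^{L_0}c_0\ge2$. Then
$\supp\varphi_j+D_{i'}[-1/2,1/2]^n\subset\Xi_{i'}$ for all $j\ge i$.

Let $j\ge i$, and let $\Psi:=\wh{\chi_0^{i,j}}$. This is a product of Fej\'er kernels, and
its integral over a period is $1$. Put
$b(\zeta):=(\det D_j)^{-1}\varphi_j(\zeta)\Psi(\theta-D_j^{-1}\zeta)$. Since
$\wh{k_j^m\chi_l}$ is the periodic convolution of $\wh{k_j^m}$ and $\wh{\chi_l}$,
$$\big|\wh{k^m_j\chi_l}(\theta)\big|
=\Big|\int m(\zeta)b(\zeta)e^{2\pi\imath l\cdot D_i^{-1}\zeta}\,d\zeta\Big|.$$
Insert $1=(\det D_{i'})^{-1}\int|g(D_{i'}^{-1}(\zeta-\xi))|^2\,d\xi$, and substitute
$\zeta=\xi+D_{i'}\eta$. With $b_\xi(\eta):=\overline{g(\eta)}\,b(\xi+D_{i'}\eta)$ and
$x_l:=D_{i'}D_i^{-1}l$, we get
$$\big|\wh{k^m_j\chi_l}(\theta)\big|\le\int\Big|\int m(\xi+D_{i'}\eta)g(\eta)\,b_\xi(\eta)
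e^{2\pi\imath x_l\cdot\eta}\,d\eta\Big|\,d\xi
=\int\Big|\sum_{l'}m_{i',l'}(\xi)\,b_\xi^\vee(x_l-l')\Big|\,d\xi.$$
The last identity is the Fourier expansion of $m(\xi+D_{i'}\cdot)g$ on the unit cube. Only
$\xi\in\Xi_{i'}$ contribute.

Fix an integer $L\ge(n+1)(u+1)$, and let
$\beta(\xi):=\sum_{|\alpha|\le L}\|\partial^\alpha b_\xi\|_{L^1}$. Then
$|b_\xi^\vee(x)|\ls\beta(\xi)(1+|x|)^{-L}$. The trigonometric polynomial $\Psi$ has degree
less than $L_\kappa$ in the $\kappa$-th variable. So the Bernstein inequality in $L^1$ gives
$$\int\beta(\xi)\,d\xi\ls\sum_{|\alpha|\le L}\|(D_{i'}\partial)^\alpha b\|_{L^1}\ls1.$$

Let $w$ be the weight that (iii) provides at level $i'$, and put
$\omega_l:=\sum_{l'}w_{l'}(1+|x_l-l'|)^{-n-1}$. The points $x_l$ form a lattice whose
spacings are comparable to $1$, so $\sum_l\omega_l\ls1$. Also
$\omega_l^{-u}\le w_{l'}^{-u}(1+|x_l-l'|)^{(n+1)u}$ for all $l'$. Therefore
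$$\omega_l^{-u}\big|\wh{k^m_j\chi_l}(\theta)\big|\ls\int\beta(\xi)\sum_{l'}
\frac{w_{l'}^{-u}|m_{i',l'}(\xi)|}{(1+|x_l-l'|)^{n+1}}\,d\xi.$$
By the Minkowski inequality, the Schur test and (iii), the $\ell^2$ norm in $l$ of the
right-hand side is $O(C_2)$. The sequence $\omega$ does not depend on $j$ or $\theta$, and a
constant multiple of it is a weight. This proves \eqref{3e6} and the theorem.
\end{proof}

The three steps also show that
\begin{equation}\label{3e7}
B(k^m)\sim\|m\|_{\cm^r}.
\end{equation}

\section{Transference of multipliers from $\hr$ to $\vh$\label{s4}}

We now apply Theorem \ref{3t1} to mixed norms. Recall $V(\vp)$ from \eqref{1e1}.

\begin{theorem}\label{4t1}
Let $r\in(0,\infty)$ and $\vp\in(0,\infty)^n$ satisfy one of the following conditions:
\begin{enumerate}
\item[\rm(i)] $V(\vp)<|1/r-1/2|$;
\item[\rm(ii)] $V(\vp)=|1/r-1/2|$ and $r>1$;
\item[\rm(iii)] $2\ge p_1\ge\cdots\ge p_n\ge r$.
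\end{enumerate}
Then $\|m\|_{\cm^{\vp}}\ls\|m\|_{\cm^r}$ for all $m\in\cm^r$.
\end{theorem}

It is convenient to describe $\vp$ by the vector $\vv\in(-1/2,\infty)^n$ with
$v_\kappa:=1/p_\kappa-1/2$, and to set $v_0:=0$. We use $\vv$ and $\vp$ interchangeably as
subscripts, and we write $V(\vv)=\sum_{\kappa=1}^n|v_\kappa-v_{\kappa-1}|$. For
$0\le\kappa<n$, let $\vec e_\kappa$ be the vector with $\kappa$ zeros followed by
$n-\kappa$ ones. Then
\begin{equation}\label{4e1}
\vv=\sum_{\kappa=0}^{n-1}(v_{\kappa+1}-v_\kappa)\,\vec e_\kappa.
\end{equation}

Until the proof of the theorem, we assume $r\le1$ and keep the notation of Section
\ref{s3}. Given $\kappa$, $i$ and a finite set $S\subset\zz^{n-\kappa}$, let
$k^S:=(k^l)_{l\in S}$. We can arrange these matrices in a column, which acts by
$c\mapsto(k^l*c)_l$, or in a row, which acts by $(c^l)_l\mapsto\sum_lk^l*c^l$. The two
arrangements have the same Hilbert-Schmidt norms, hence the same $A$ and $B$.

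\begin{lemma}\label{4l1}
Let $0<B(k)<\infty$, and fix $\kappa$ and $i$.
\begin{enumerate}
\item[\rm(i)] For every finite $S$, we have $A(k^S)\le A(k)$ and $B(k^S)\le B(k)$.
\item[\rm(ii)] There is a partition $\zz^{n-\kappa}=\bigcup_{\tau\ge0}S_\tau$ with
$\#S_\tau\le2^{\tau+1}$ and $A(k^{S_\tau})\le2^{1-\tau u}B(k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $j\ge i$. We claim that there is a probability measure $P$, depending only on $i$, $j$
and $\kappa$, such that every summable sequence $h$ satisfies
\begin{equation}\label{4e2}
\sum_l\big|\wh{h\chi''_l}(\theta)\big|^2\le\int|\wh h(\theta+\eta)|^2\,dP(\eta).
\end{equation}
Taking the Fourier transform in the inner variables reduces this to $\kappa=0$. Let $I_l$
be the set of $y$ with $Q_{j,y}\subset Q_{i,l}$. Then $(\#I_0)\chi_l(y)$ is the number of
pairs $(x,z)\in I_l\times I_0$ with $x-z=y$. With
$e_\theta(z):=e^{2\pi\imath z\cdot\theta}\one_{I_0}(z)$, it follows that
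$$\wh{h\chi_l}(\theta)=\frac1{\#I_0}\sum_{x\in I_l}e^{-2\pi\imath x\cdot\theta}\,(h*e_\theta)(x).$$
So the left-hand side of \eqref{4e2} is at most $(\#I_0)^{-1}\|h*e_\theta\|_{\ell^2}^2$.
The Plancherel theorem gives the claim, with
$dP=(\#I_0)^{-1}|\wh{\one_{I_0}}(\eta)|^2\,d\eta$.

Taking $h=k_j$ in \eqref{4e2} gives the bound for $A$. For the bound for $B$ at a level
$i_1\le j$, take $h=k_j\chi^{i_1,j}_{l_1}$, multiply by $w_{l_1}^{-2u}$ and sum over $l_1$.
This shows that any weight which works for $k$ in \eqref{3e1} also works for $k^S$.

For (ii), take the weight at level $i$ with $B=2B(k)$. Put
$S_\tau:=\{l:\ 2^{-\tau-1}<w''_l\le2^{-\tau}\}$ and use \eqref{3e3}.
\end{proof}

\begin{definition}\label{4d1}
Let $s\in[0,u]$. A vector $\vv\in(-1/2,\infty)^n$ \emph{has cost $s$} if
$$\|k\|_{\vv}\ls A(k)^{1-s/u}B(k)^{s/u}$$
for all finitely supported systems $k$, with matrices of any size.
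\end{definition}

By \eqref{3e2}, a vector of cost $s$ also has any larger cost in $[0,u]$. We record three
more rules.
\begin{enumerate}
\item[(R1)] A convex combination of vectors has as a cost the same combination of their
costs. This is Lemma \ref{2l3}(i).
\item[(R2)] If $\vv\in(-1/2,1/2)^n$ has cost $s$, then so does $-\vv$. This is Lemma
\ref{2l3}(ii), because $A$ and $B$ are invariant under transposition.
\item[(R3)] For $-1/2<h\le u$, the vector $h\vec e_\kappa$ has cost $|h|$. For $h=0$ this is
the Plancherel theorem, and for $h=u$ it is Lemma \ref{3l2}. The other cases follow from
(R1) and (R2).
\end{enumerate}
The key step is to change the outer exponents while keeping the inner ones.

\begin{lemma}\label{4l2}
Suppose that $\vv=(v_1,\ldots,v_\kappa,h,\ldots,h)$ has cost $s$, and let
$\vv\,'=(v_1,\ldots,v_\kappa,h',\ldots,h')$. Then $\vv\,'$ has cost $s+|h'-h|$ in each of
the following cases:
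\begin{enumerate}
\item[\rm(i)] $h'>h$, \ $h'\ge\max\{1/2,v_1,\ldots,v_\kappa\}$ \ and \ $s+h'-h<u$;
\item[\rm(ii)] $-1/2<h'<h$ \ and \ $s+h+1/2<u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define $p$ and $q$ by $1/p=h+1/2$ and $1/q=h'+1/2$. Let $k\ne0$ be finitely supported, and
write $A=A(k)$, $B=B(k)$ and $C(\sigma):=A^{1-\sigma/u}B^{\sigma/u}$. For any level $i$,
Lemma \ref{4l1} and the hypothesis give, both for the column and for the row,
$$\|k^{S_\tau}\|_{[p]}\ls E_\tau:=\min\{A,2^{-\tau u}B\}^{1-s/u}B^{s/u}.$$
If $0<\delta<u-s$, then $2^{\tau\delta}E_\tau$ increases geometrically while
$2^{\tau u}\le B/A$ and decreases geometrically afterwards. So, for every $t>0$,
\begin{equation}\label{4e3}
\Big(\sum_{\tau\ge0}(2^{\tau\delta}E_\tau)^t\Big)^{1/t}\ls C(s+\delta).
\end{equation}

(i) Here $q\le\min\{1,p_1,\ldots,p_\kappa\}$ and $\delta:=h'-h=1/q-1/p$. Let $a$ be a
$q$-atom over $Q$, so that $\|a\|_{[p]}\le|Q|^{-\delta}$. Take $i=\ell(Q)$, and put
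$d^\tau:=\sum_{l\in S_\tau}k^l*a$. By \eqref{3e4}, $d^\tau$ is supported over a set of
measure $O(2^\tau|Q|)$, and at each point at most $3^n$ of its terms are nonzero. Hence
$|d^\tau|\ls|k^{S_\tau}*a|$ entrywise, where $k^{S_\tau}$ is the column. By the H\"older
inequality,
$$\|d^\tau\|_{[q]}\ls(2^\tau|Q|)^\delta E_\tau\|a\|_{[p]}\le2^{\tau\delta}E_\tau.$$
Since $k*a=\sum_\tau d^\tau$, \eqref{4e3} with $t=q$ gives $\|k*a\|_{[q]}\ls C(s+\delta)$.
Lemma \ref{3l1}(ii) finishes this case.

(ii) Here $q>p$. We first prove an estimate of BMO type. Let $c$ be finitely supported with
$\cn c\le1$, and let $Q$ be an outer rectangle of level $i$. By \eqref{3e4}, over $Q$ we have
$$(k*c)^{\ge i}=\sum_{\tau\ge0}\ \sum_{l\in S_\tau}k^l*\big(c^{\ge i}\one_{(Q-l)^*}\big).$$
The inner sum is the row $k^{S_\tau}$ applied to $(c^{\ge i}\one_{(Q-l)^*})_{l\in S_\tau}$.
The sets $(Q-l)^*$ have bounded overlap, so this input has $[p]$ quasi-norm
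$O((2^\tau|Q|)^{1/p})$. We use \eqref{4e3} with $\delta=1/p<u-s$ and
$t=\min\{1,p,p_1,\ldots,p_\kappa\}$. It gives
\begin{equation}\label{4e4}
\|(k*c)^{\ge i}\one_Q\|_{[p]}\le C_\infty|Q|^{1/p},
\end{equation}
where $C_\infty$ is a constant multiple of $C(s+1/p)$.

Next we interpolate by a good-$\lambda$ argument. Let $c$ be any finitely supported sequence
and $d:=k*c$, which is also finitely supported. Let $\gamma\in(0,1)$ and $\lambda>0$. Use
Lemma \ref{3l1}(i) to split $c=c^{\rm g}+c^{\rm b}$, with
$c^{\rm g}:=c^{(\gamma\lambda/C_\infty)}$. Then
$$\cn c^{\rm g}\le\gamma\lambda/C_\infty,\qquad
\cn c^{\rm b}\le(\cn c)\,\one_{\{\cn c>\gamma\lambda/C_\infty\}}.$$
On $Q\in\mathcal F_\lambda(d)$ we have $\cn(d^{<\ell(Q)})\le\lambda$. By the quasi-triangle
inequality for $\cn$, there is a constant $K$ with the following property: at each point of
$Q$ where $\cn d>K\lambda$, either $\cn((k*c^{\rm g})^{\ge\ell(Q)})>\lambda$ or
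$\cn(k*c^{\rm b})>\lambda$. By \eqref{4e4}, the first alternative holds on a subset of $Q$ of
measure at most $\gamma^p|Q|$. Summing over $Q$ gives
$$|\{\cn d>K\lambda\}|\le\gamma^p|\{\cn d>\lambda\}|
+\frac{\|k\|_{[p]}^p}{\lambda^p}\int_{\{\cn c>\gamma\lambda/C_\infty\}}(\cn c)^p.$$
Multiply by $\lambda^{q-1}$ and integrate in $\lambda$. Choose $\gamma$ with
$\gamma^p=K^{-q}/2$, and absorb the first term on the right, which is finite. We obtain
$$\|k\|_{[q]}\ls\|k\|_{[p]}^{p/q}\,C_\infty^{1-p/q}\ls C(s+1/p-1/q).$$
Since $1/p-1/q=h-h'$, this is the assertion.
\end{proof}

\begin{lemma}\label{4l3}
If $\vv\in(-1/2,\infty)^n$ and $V(\vv)<u$, then $\vv$ has cost $V(\vv)$.
\end{lemma}

\begin{proof}
Put $V:=V(\vv)$. Choose $b\in(0,1/2)$ so close to $1/2$ that $v_\kappa\ge-b$ for all
$\kappa$ and
\begin{equation}\label{4e5}
V-b+1/2<u.
\end{equation}
The set $\Delta:=\{\vec z\in[-b,\infty)^n:\ V(\vec z)\le V\}$ is compact and convex, and it
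contains $\vv$. By (R1), it is enough to show that every extreme point $\vec z$ of $\Delta$
has cost $W:=V(\vec z)$.

Divide $\{0,\ldots,n\}$ into maximal runs of consecutive indices on which $z_\kappa$ is
constant, where $z_0=0$. Call a run \emph{free} if it does not contain $0$ and its value
exceeds $-b$. If we add small constants to the values on the free runs, then $V(\vec z)$
changes linearly. With two free runs, some nonzero perturbation and its negative would both
leave $V(\vec z)$ unchanged and stay in $\Delta$. So there is at most one free run. The
successive values on the runs of a nonzero extreme point therefore form one of four patterns.

\emph{Case 1: $(0,h)$ with $h\ge-b$.} This is (R3), as is the case $\vec z=0$.

\emph{Case 2: $(0,h,-b)$ with $h>-b$.} Here $W=|h|+h+b$. Start from the pattern $(0,h)$,
which has cost $|h|$, and apply Lemma \ref{4l2}(ii) on the last run. Its hypothesis is
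$W-b+1/2<u$, which follows from \eqref{4e5}. The same argument applies with any
$b'\in[b,1/2)$ in place of $b$, provided that the variation is at most $V$.

\emph{Case 3: $(0,-b,h)$ with $h>-b$.} Here $W=2b+h$. If $h\ge1/2$, apply Lemma
\ref{4l2}(i) to the pattern $(0,-b)$. If $h<1/2$, then by (R2) it suffices to treat
$(0,b,-h)$. Let $b':=\max\{b,h\}<1/2$ and $x:=(W-b')/2>0$. On the same runs, the patterns
$(0,W,W)$ and $(0,x,-b')$ have cost $W$, by Cases 1 and 2. The three points $(W,W)$,
$(b,-h)$ and $(x,-b')$ lie on the line $2X-Y=W$, and $-b'\le-h\le W$. So $(0,b,-h)$ is a
convex combination of those two patterns, and (R1) applies.

\emph{Case 4: $(0,-b,h,-b)$ with $h>-b$.} Here $W=3b+2h$. Apply Lemma \ref{4l2}(ii) to the
pattern of Case 3, which has cost $2b+h$. The hypothesis is again $W-b+1/2<u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{4t1}]
We treat $r\le1$ and $r>1$ separately.

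\emph{Step 1. Let $r\le1$.} In case (i), $\vv$ has cost $u$ by Lemma \ref{4l3}. In case
(iii), \eqref{4e1} shows that $\vv$ is a convex combination of $0$ and the vectors
$u\vec e_\kappa$, so it has cost $u$ by (R1) and (R3). In both cases,
$\|k\|_{\vp}\ls B(k)$ for all finitely supported systems $k$.

Apply this to the system equal to $k^m_j\chi_0^{i,j}$ for $i\le j\le-i$ and to $0$
otherwise. By Lemma \ref{4l1}(i) with $\kappa=0$ and $S=\{0\}$, its $B$ is at most $B(k^m)$.
As $i\to-\infty$, it converges entrywise to $k^m$. The Fatou lemma, Lemma \ref{2l2} and
\eqref{3e7} give $\|m\|_{\cm^{\vp}}\ls B(k^m)\ls\|m\|_{\cm^r}$.

\emph{Step 2. Let $r>1$.} Each of (i), (ii) and (iii) implies $V(\vp)\le|1/r-1/2|$. By
\eqref{4e1}, $\vv$ is then a convex combination of the vectors
$\pm(1/r-1/2)\vec e_\kappa$. We have $\cm^r=\cm^{r'}$ by duality. In view of Lemmas
\ref{2l2} and \ref{2l3}(i), it remains to show that $T_m$ is bounded on
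$L^r_{x''}(L^2_{x'})$ for $1\le\kappa<n$. This is the step due to Herz and Rivi\`ere
\cite{hr72}; we give the argument.

Let $\wh f\in C_c^\infty(\rn)$ and $0\ne\wh\psi\in C_c^\infty(\rr^\kappa)$. Denote by
$f_\eta(x'')$ the Fourier transform of $f$ in $x'$, and put
$F_\eta(x):=\psi(x'/R)e^{2\pi\imath x'\cdot\eta}f_\eta(x'')$. By the Marcinkiewicz-Zygmund
theorem, $T_m$ is bounded on $L^r(\rn;L^2(d\eta))$ with norm $O(\|m\|_{\cm^r})$. Moreover,
$$e^{-2\pi\imath Rz\cdot\eta}\,T_mF_\eta(Rz,x'')=\iint m(\eta+\zeta/R,\xi'')\,\wh\psi(\zeta)\,
\wh f(\eta,\xi'')\,e^{2\pi\imath(z\cdot\zeta+x''\cdot\xi'')}\,d\zeta\,d\xi''.$$
Translation is continuous in $L^2_{\rm loc}$. So, for each $(z,x'')$, the right-hand side
tends to $\psi(z)(T_mf)_\eta(x'')$ in $L^2(d\eta)$ as $R\to\infty$. The Fatou lemma and the
Plancherel theorem yield
$$\|\psi\|_{L^r}\|T_mf\|_{L^r(L^2)}\ls\|m\|_{\cm^r}\|\psi\|_{L^r}\|f\|_{L^r(L^2)}.$$
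Such functions $f$ are dense, and the proof is complete.
\end{proof}

\section{Sharpness of the transference\label{s5}}

The purpose of this section is to show that the threshold in Theorem \ref{4t1} cannot be
raised, for any $n$, $\va$ and $r$.

\begin{theorem}\label{5t1}
Let $r\in(0,\infty)$. There is $m\in\cm^r\cap C^\infty(\rn)$ such that $m\notin\cm^{\vp}$
for every $\vp\in(0,\infty)^n$ with $V(\vp)>|1/r-1/2|$.
\end{theorem}

The multiplier is a sum of the following blocks.

\begin{lemma}\label{5l1}
Let $M\ge2$ be a power of two and $J_0\ge0$. There are a finite $L_1$-separated set $J$ of
integers not less than $J_0$, and points $t_j\in\rn$, such that
$$m_M(\xi):=\sum_{j\in J}\wz\varphi_j(\xi)\,e^{-2\pi\imath t_j\cdot\xi}$$
has the following properties, with constants independent of $M$ and $J_0$.
\begin{enumerate}
\item[\rm(i)] $\|m_M\|_{\cm^r}\ls M^{|1/r-1/2|}$ for every $r\in(0,\infty)$.
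\item[\rm(ii)] For every $\vp\in(0,\infty)^n$ there is a nonzero $f\in\vh\cap L^2(\rn)$, with
spectrum in $\bigcup_{j\in J}\supp\wz\varphi_j$, such that
$\|T_{m_M}f\|_{H^{\vp}}\gs M^{V(\vp)}\|f\|_{H^{\vp}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1. The construction.} Consider the tree whose nodes of height
$\kappa\in\{0,\ldots,n\}$ are the words $\sigma=(b_n,\ldots,b_{\kappa+1})$ with letters in
$\{0,\ldots,M-1\}$. The root is the empty word, and the leaves are the words
$\lambda=(b_n,\ldots,b_1)$. Write $\sigma_\kappa(\lambda)$ for the ancestor of $\lambda$ of
height $\kappa\ge1$.

We visit the nodes in depth-first order, each parent before its children, and make the
following choices.
\begin{itemize}
\item At a node $\sigma$ that is not a leaf, choose a power of two $\epsilon_\sigma\le1$. We
require it to be no larger than any side of the rectangles of level $j_\lambda$, for every
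leaf $\lambda$ already visited.
\item At a leaf $\lambda$, choose an integer $j_\lambda\ge J_0$ that exceeds the levels of all
earlier leaves by at least $L_1$. We require $2^{-j_\lambda}\le\epsilon_\sigma/M$ for every
ancestor $\sigma$ of $\lambda$.
\end{itemize}
Let $J$ be the set of the $j_\lambda$, and define $t_{j_\lambda}=t_\lambda$ by
$$(t_\lambda)_\kappa:=b_\kappa\,\epsilon_{\sigma_\kappa(\lambda)}/M,\qquad\kappa=1,\ldots,n.$$
Then $D_{j_\lambda}t_\lambda\in\zz^n$.

\emph{Step 2. Proof of {\rm(i)}.} Let $k$ be the system in which $k_{j_\lambda}$ is the unit
mass at $D_{j_\lambda}t_\lambda$, and $k_j=0$ for $j\notin J$. We have
$T_{m_M}f=\sum_{j\in J}(T_{\wz\varphi_j}f)(\cdot-t_j)$, and the samples of the $j$-th term
are $k_j*S_jT_{\wz\varphi_j}f$. So Lemma \ref{2l1} gives $\|m_M\|_{\cm^r}\ls\|k\|_r$.

Let $r\le1$ and fix $i\in\zz$. If no leaf has $j_\lambda\ge i$, then \eqref{3e1} is trivial.
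Otherwise let $\lambda_0$ be the first such leaf. The remaining ones are the leaves $\lambda$
that come after $\lambda_0$. For such a $\lambda$, let $\sigma$ be the highest node on the
path to $\lambda$ that is not on the path to $\lambda_0$. It is a child of an ancestor of
$\lambda_0$, so there are at most $nM$ possibilities for $\sigma$.

Suppose that $\sigma$ has height $\kappa$. The last $n-\kappa$ coordinates of $t_\lambda$
depend only on $\sigma$. The first $\kappa$ coordinates come from $\sigma$ and its
descendants, which are all visited after $\lambda_0$. These coordinates are therefore smaller
than the sides of the rectangles of level $j_{\lambda_0}\ge i$. It follows that all the points
$t_\lambda$ with $j_\lambda\ge i$ lie in at most $nM+1$ translates of $Q_{i,0}$.

Consequently there is a set $\Lambda$ of $O(M)$ indices such that $k_j\chi_l^{i,j}=0$ for all
$j\ge i$ and $l\notin\Lambda$. Choose a weight with $w_l\ge1/(2\#\Lambda)$ on $\Lambda$. Since
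$\sum_l\chi_l^2\le1$, we get $B(k)\ls M^{1/r-1/2}$. Lemma \ref{3l2} now proves (i) for $r\le1$.
Clearly $\|k\|_2=1$, so Lemma \ref{2l3}(i) gives (i) for $1<r\le2$. The case $r>2$ follows from
$\cm^r=\cm^{r'}$.

\emph{Step 3. A computation with sets.} Fix $\vp$. Put $p_0:=2$ and
$d_\kappa:=1/p_\kappa-1/p_{\kappa-1}$. For a node $\sigma$ that is not a leaf and
$e\in\{0,\ldots,M-1\}$, let
$$P_{\sigma,e}:=\bigcup_{z\in\zz}\epsilon_\sigma\Big(z+\Big[\frac eM,\frac{e+1}M\Big)\Big).$$
For fixed $\sigma$ these $M$ sets partition $\rr$, and each has measure $1/M$ in every
interval $[b,b+1)$, $b\in\zz$. Suppose that each of the maps $e_1,\ldots,e_n$ of
$\{0,\ldots,M-1\}$ into itself is either constant or bijective. With $b_{n+1}:=0$, define
$$E_\lambda:=\prod_{\kappa=1}^n\Big([b_{\kappa+1},b_{\kappa+1}+1)\cap
P_{\sigma_\kappa(\lambda),\,e_\kappa(b_\kappa)}\Big).$$
We claim that
\begin{equation}\label{5e1}
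\Big\|\Big(\sum_\lambda\one_{E_\lambda}\Big)^{1/2}\Big\|_{L^{\vp}(\rn)}
=\prod_{\kappa:\ e_\kappa\text{ is constant}}M^{-d_\kappa}.
\end{equation}

To see this, put $F_\lambda:=1$ for each leaf. For $\sigma=(b_n,\ldots,b_{\kappa+1})$ of height
$\kappa\ge1$, with children $\sigma b$, define a function on $\rr^\kappa$ by
$$F_\sigma^2(x_1,\ldots,x_\kappa):=\one_{[b_{\kappa+1},b_{\kappa+1}+1)}(x_\kappa)
\sum_{b=0}^{M-1}\one_{P_{\sigma,e_\kappa(b)}}(x_\kappa)\,F_{\sigma b}^2(x_1,\ldots,x_{\kappa-1}).$$
At the root, this is the function in \eqref{5e1}. Assume by induction that all nodes of height
$\kappa-1$ give the same quasi-norm $N_{\kappa-1}$, where $N_0=1$. For $\kappa\ge2$, the
function $F_{\sigma b}$ is supported where $x_{\kappa-1}\in[b,b+1)$. So if $x_\kappa$ selects
$\nu$ values of $b$, then $F_\sigma(\cdot,x_\kappa)$ has quasi-norm
$\nu^{1/p_{\kappa-1}}N_{\kappa-1}$. This also holds for $\kappa=1$, because $p_0=2$. If
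$e_\kappa$ is bijective, then $\nu=1$ on a set of measure $1$, and $N_\kappa=N_{\kappa-1}$. If
$e_\kappa$ is constant, then $\nu=M$ on a set of measure $1/M$, and
$N_\kappa=M^{-d_\kappa}N_{\kappa-1}$. This proves \eqref{5e1}.

Now choose $e_\kappa(b):=0$ when $d_\kappa\ge0$, and $e_\kappa(b):=M-1-b$ when $d_\kappa<0$.
The translated sets $E_\lambda+t_\lambda$ have the same form, with $e_\kappa(b)+b$ in place of
$e_\kappa(b)$. This new map is bijective when $d_\kappa\ge0$ and constant when $d_\kappa<0$.
By \eqref{5e1},
\begin{equation}\label{5e2}
\Big\|\Big(\sum_\lambda\one_{E_\lambda+t_\lambda}\Big)^{1/2}\Big\|_{L^{\vp}(\rn)}
=M^{V(\vp)}\Big\|\Big(\sum_\lambda\one_{E_\lambda}\Big)^{1/2}\Big\|_{L^{\vp}(\rn)}.
\end{equation}

\emph{Step 4. Proof of {\rm(ii)}.} Take a Schwartz function $\Theta\ge0$ with $\Theta(0)=1$ and
spectrum in $\{|\theta|_\infty\le1/100\}$, and let $\theta_0:=(1/20,0,\ldots,0)$. Each
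$E_\lambda$ is a finite union of rectangles of level $j=j_\lambda$. Put
$$f_\lambda(x):=e^{2\pi\imath\theta_0\cdot D_jx}\sum_{y:\ Q_{j,y}\subset E_\lambda}\Theta(D_jx-y),
\qquad f:=\sum_\lambda f_\lambda.$$
The diagonal entries of $2^{-j\va}D_j$ lie in $(1/2,1]$. Hence $\wz\varphi_j=1$ on the spectrum
of $f_\lambda$, and
$$T_{\wz\varphi_{j_\lambda}}T_{m_M}f=f_\lambda(\cdot-t_\lambda).$$
The samples of this function have modulus at least $\one_{E_\lambda+t_\lambda}$. So Lemma
\ref{2l1}(i) and (ii) bound $\|T_{m_M}f\|_{H^{\vp}}$ from below by a constant times the
left-hand side of \eqref{5e2}. On the other hand, apply Lemma \ref{2l1}(ii) and (iii) with
$\psi_j(D_j\theta)=\wh\Theta(\theta-\theta_0)$. They give
$\|f\|_{H^{\vp}}\ls\|(\sum_\lambda\one_{E_\lambda})^{1/2}\|_{L^{\vp}(\rn)}$. Thus (ii) follows
from \eqref{5e2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{5t1}]
Apply Lemma \ref{5l1} successively with $M=2^\tau$, $\tau\ge1$. Each time, take $J_0$ to exceed
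all the levels used so far by $L_1$. For positive numbers $\gamma_\tau\to0$, let
\begin{equation}\label{5e3}
m:=\sum_{\tau\ge1}\gamma_\tau m_{2^\tau}.
\end{equation}
The supports of the terms are disjoint and locally finite, so $m$ is bounded and smooth. With
$t:=\min\{1,r\}$, Lemma \ref{5l1} and the Fatou lemma give
\begin{equation}\label{5e4}
\|m\|_{\cm^r}^t\ls\sum_\tau\big(\gamma_\tau2^{\tau|1/r-1/2|}\big)^t,\qquad
\|m\|_{\cm^{\vp}}\gs\sup_\tau\gamma_\tau2^{\tau V(\vp)}.
\end{equation}
The choice $\gamma_\tau:=\tau^{-2/t}2^{-\tau|1/r-1/2|}$ proves the theorem.
\end{proof}

\section{Some applications\label{s6}}

Many operators of harmonic analysis are known to be bounded on a whole scale of unmixed spaces.
Our first application says exactly what this implies for mixed norms.

\begin{corollary}\label{6c1}
Let $\vp\in(0,\infty)^n$.
\begin{enumerate}
\item[\rm(i)] A multiplier of $\hr$ for all $r\in(0,1]$ is a multiplier of $\vh$.
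\item[\rm(ii)] The inclusion $\bigcap_{1<r<\infty}\cm^r\subset\cm^{\vp}$ holds if and only if
$V(\vp)<1/2$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) and the sufficiency in (ii) follow from Theorem \ref{4t1}(i), with $r$ close to $0$ and
to $1$, respectively. For the necessity, take $\gamma_\tau:=\tau2^{-\tau/2}$ in \eqref{5e3}. By
\eqref{5e4}, $m\in\cm^r$ for all $r\in(1,\infty)$, and $m\notin\cm^{\vp}$ when $V(\vp)\ge1/2$.
\end{proof}

\begin{remark}
The order of the exponents matters. Let $n=2$, and let $T_m$ be bounded on $L^r(\rr^2)$ for all
$r\in(1,\infty)$. Then $T_m$ is bounded on $L^{(2,q)}(\rr^2)$ for every $q\in(1,\infty)$. On
$L^{(q,2)}(\rr^2)$, it must be bounded when $4/3<q<4$, and it can be unbounded for every other $q$.

Also, $V(\vp)$ comes arbitrarily close to $n-1/2$ for $\vp\in(1,\infty)^n$. So, if $r>1/n$, some
multiplier of $\hr$ is unbounded on a reflexive mixed-norm Lebesgue space. If $r\le1/n$, no such
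multiplier exists.
\end{remark}

The second application shows that the number $V(\vp)$ is determined by the multipliers of $\vh$.

\begin{corollary}\label{6c2}
For every $\vartheta\in(0,\infty)$ there is a smooth multiplier that is bounded on $\vh$ when
$V(\vp)<\vartheta$ and unbounded on $\vh$ when $V(\vp)>\vartheta$. Consequently,
$\cm^{\vp}\subset\cm^{\vec q}$ implies $V(\vec q)\le V(\vp)$.
\end{corollary}

\begin{proof}
Define $r$ by $1/r-1/2=\vartheta$, and apply Theorem \ref{4t1} to the multiplier of Theorem
\ref{5t1}. If $V(\vp)<V(\vec q)$, then any $\vartheta$ strictly between these two numbers gives an
element of $\cm^{\vp}\setminus\cm^{\vec q}$.
\end{proof}

\end{document}
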